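\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\jnd}{\mathrm{jnd}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\GW}{\mathit{GW}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Completion of the Burnside Tambara functor]{Completion of the Burnside Tambara functor on an absolute Galois group}
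\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the powers of an ideal of a Tambara functor, giving weight $d$ to a multiplicative transfer of degree $d$. Let $\Omega$ be the Burnside Tambara functor on the absolute Galois group of a field of characteristic different from $2$. We prove that the quotient of $\Omega$ by the $n$-th power of its augmentation ideal is the Grothendieck--Witt functor modulo the $n$-th power of the fundamental ideal. Hence the kernel of the Dress map is the intersection of these powers, and the associated graded ring is mod $2$ Galois cohomology in positive degrees. This is an analog for fields of Segal's Burnside ring conjecture in degree zero. It also shows that the identities among trace forms depend only on the abstract Galois group.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A \emph{Tambara functor} on a group $G$ is a system of commutative rings related by restrictions, additive transfers and multiplicative transfers \cite{Tam}. The initial one is the \emph{Burnside Tambara functor} $\Omega=\Omega_G$. Nakaoka introduced ideals of Tambara functors \cite{NIdeal}, and found all prime ideals of $\Omega$ on a cyclic $p$-group \cite{NSpec}. The answer is now known for cyclic groups \cite{CGSpec} and for all finite groups \cite{Six}.

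These results describe the points of the spectrum. This article concerns the infinitesimal neighborhood of one point, the \emph{augmentation ideal} $\PP\subseteq\Omega$ of virtual $G$-sets of cardinality zero. In \cite{NSpec} this is the prime $\mathcal{L}^r(0)$. For finite $G$, the completion of the Burnside ring at this ideal is the stable cohomotopy ring $\pi^0(BG)$, by Carlsson's proof of the Segal conjecture \cite{Car}.

A second problem on the ideals of $\Omega$ comes from quadratic forms. Let $k$ be a field of characteristic $\ne2$, with absolute Galois group $G$. Finite $G$-sets correspond to \'etale $k$-algebras, and taking trace forms gives the \emph{Dress map}
\[ \D\colon\Omega\rightarrow\GW \]
to the Grothendieck--Witt functor. Dress showed that it is surjective \cite[Appendix B]{Dress}. Its kernel, the \emph{trace ideal}, consists of all linear identities among trace forms. Epkenhans studied the identities valid for every extension with a given finite Galois group \cite{Epk}. Calle and Ginnett treated the kernel as a Tambara ideal, and determined it for cyclic and procyclic extensions \cite{CG}. For other work on $\D$, see \cite{Roj,BS}. To our knowledge, no description of the kernel for a general field has been given.

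We show that the two problems have a common answer. The point is to count a multiplicative transfer of degree $d$ as a product of $d$ factors when forming the powers of $\PP$. This gives a chain of ideals
\[ \Omega=F^0\supseteq F^1=\PP\supseteq F^2\supseteq\cdots \]
(Definition \ref{DefPower}), which is defined from the profinite group $G$ alone. For finite $G$ it defines the topology used in the Segal conjecture (Proposition \ref{PropFinite}). Let $I\subseteq\GW$ be the ideal of virtual forms of rank zero.

\begin{thm}\label{ThmIntro}
Let $k$ be any field of characteristic $\ne2$, let $G$ be its absolute Galois group, and let $L$ be a finite separable extension of $k$.
\begin{itemize}
\item[{\rm (i)}] For every $n\ge0$, the Dress map induces an isomorphism
\[ \Omega(L)/F^n(L)\cong\GW(L)/I^n(L). \]
\item[{\rm (ii)}] The trace ideal is $\bigcap_nF^n$. Thus, as Tambara functors,
\[ \GW\cong\Omega\Big/\bigcap_{n\ge0}F^n. \]
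\item[{\rm (iii)}] There are isomorphisms $F^n(L)/F^{n+1}(L)\cong H^n(L,\Z/2)$ for $n\ge1$, compatible with products.
\end{itemize}
\end{thm}

The same holds for the maximal pro-$2$ and prosolvable quotients of $G$ (Theorem \ref{ThmMain}).

Over a perfect field, $\GW(k)$ is the endomorphism ring of the motivic sphere \cite{Morel}, and $I^n$ is its slice filtration \cite{Lev}. The Dress map is induced by the functor from $G$-spectra to motivic spectra \cite{HO}. Thus Theorem \ref{ThmIntro} says that this functor becomes an isomorphism on the endomorphisms of the spheres after completion. It fails for the ordinary powers of $\PP$ (Remark \ref{RemOrdinary}).

It is known that Galois groups determine Witt rings as abstract rings \cite{MS}, and even completed categories of cellular motivic spectra over fields of small cohomological dimension \cite{BBX}. Theorem \ref{ThmIntro} gives a formula for $\GW$, together with its trace forms and both kinds of transfers, which does not involve the cyclotomic character. Consequently \emph{every} continuous homomorphism between absolute Galois groups induces a map of Grothendieck--Witt rings preserving trace forms (Corollary \ref{CorFunct}).

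The idea of reaching invariants of a field by completing or filtering a ring attached to its Galois group is due, for representation rings, to Carlsson \cite{Car2} and to Guillot and Min\'a\v{c} \cite{GM}. The rule that a multiplicative transfer multiplies the filtration by its degree is familiar from the slice filtration of \cite{HHR}.

The proof reduces to pro-$p$-groups. For odd $p$ the filtration turns out to be constant from $F^1$ on. For $p=2$, the main step is to show that multiplicative transfers contribute no new generators to $F^n/F^{n+1}$ (Proposition \ref{PropGen}). This uses towers of square roots in an essential way. After that, Milnor $K$-theory maps onto the graded ring, and we conclude by the Milnor conjecture on quadratic forms \cite{OVV}.

\bigskip

Throughout, $G$ is a profinite group, and a $G$-set is finite with continuous action. A $G$-map has \emph{degree} $d$ if each of its fibers has $d$ elements.

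We recall what we need on Tambara functors \cite{Tam,NProf}. A Tambara functor $T$ assigns a commutative ring $T(X)$ to each $G$-set $X$, taking disjoint unions to products. A $G$-map $f\colon X\to Y$ gives a ring homomorphism $f^*\colon T(Y)\to T(X)$, an additive map $f_+\colon T(X)\to T(Y)$, and a multiplicative map $f_\bullet\colon T(X)\to T(Y)$. These are functorial. Along a folding map, $f_+$ is the sum and $f_\bullet$ is the product. Both transfers commute with base change, and $f_+(f^*(y)x)=yf_+(x)$.

For $C\overset{u}{\to}X\overset{f}{\to}Y$, let $q\colon\Pi_fC\to Y$ be the $G$-set whose fiber at $y$ is the set of sections of $u$ over $f^{-1}(y)$. Let $\rho$ be the projection of $X\times_Y\Pi_fC$ to $\Pi_fC$, and let $\lambda$ be its evaluation map to $C$. The \emph{distributive law} is
\begin{equation}\label{EqDist}
f_\bullet u_+=q_+\rho_\bullet\lambda^*.
\end{equation}
Suppose $f$ is a torsor under a group $\langle\sigma\rangle$ of prime order $p$. Then \eqref{EqDist}, applied to a folding map $u$, gives
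\begin{equation}\label{EqSum}
f_\bullet(x+y)=f_\bullet(x)+f_\bullet(y)+f_+(z).
\end{equation}
Here $z$ is a sum of products $\prod_{i=0}^{p-1}\sigma^i(z_i)$ with $z_i\in\{x,y\}$, in each of which both letters occur. For $p=2$ we have $z=x\,\sigma(y)$.

An \emph{ideal} of $T$ is a family of ideals $\I(X)\subseteq T(X)$ stable under all $f^*$ and $f_+$, and under $f_\bullet$ for surjective $f$.

The ring $\Omega(Y)$ is the Grothendieck ring of $G$-sets over $Y$, and $f_\bullet[C]=[\Pi_fC]$. Counting points in fibers gives a morphism of Tambara functors from $\Omega$ to the functor of $G$-invariant $\Z$-valued functions. Its kernel is $\PP$.

\section{Powers of an ideal}

\begin{dfn}\label{DefPower}
Let $\I$ be an ideal of $T$, and let $n\ge1$. Define $\I^{[n]}(X)$ to be the set of elements
\[ u_+\bigl(c\cdot v_\bullet(a)\bigr),\qquad D\overset{v}{\longrightarrow}C\overset{u}{\longrightarrow}X,\quad c\in T(C),\quad a\in\I(D), \]
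where every fiber of $v$ has at least $n$ elements. Put $\I^{[0]}=T$.

For the augmentation ideal of $\Omega$, we write $F^n=\PP^{[n]}$ and $\gr^n=F^n/F^{n+1}$.
\end{dfn}

When $G$ is trivial, $\I^{[n]}$ is the usual $n$-th power.

\begin{prop}\label{PropPower}
The $\I^{[n]}$ form a decreasing chain of ideals of $T$, and $\I^{[1]}=\I$. Moreover the following hold.
\begin{enumerate}
\item $\I^{[m]}(X)\cdot\I^{[n]}(X)\subseteq\I^{[m+n]}(X)$.
\item If each fiber of $f\colon X\to Y$ has at least $d\ge1$ elements, then $f_\bullet(\I^{[n]}(X))\subseteq\I^{[dn]}(Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
Closure under sums follows by taking disjoint unions of diagrams. The projection formula shows that $\I^{[n]}(X)$ is an ideal. Stability under $f_+$ is clear, and stability under $f^*$ follows from base change. The equality $\I^{[1]}=\I$ is immediate.

For (1), pull two diagrams back to $C\times_XC'$ and take the disjoint union of the two sets lying over it. The sizes of the fibers add.

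For (2), let $v'$ be the pullback of $v$ along $\lambda$, and let $a'$ be the restriction of $a$. By \eqref{EqDist},
\[ f_\bullet u_+(c\cdot v_\bullet a)=q_+\bigl(\rho_\bullet\lambda^*(c)\cdot(\rho v')_\bullet(a')\bigr). \]
Since $\rho$ is a pullback of $f$, each fiber of $\rho v'$ has at least $dn$ elements.
\end{proof}

\begin{rem}\label{RemCoh}
If $f\colon X\to Y$ has degree $d$, then $f_+(1)-d\in\PP(Y)$. Hence $f_+f^*$ is multiplication by $d$ on $\gr^n(Y)$.
\end{rem}

\begin{rem}\label{RemFunct}
Let $\varphi\colon G'\to G$ be a continuous homomorphism. Restriction of actions preserves pullbacks and the construction $\Pi_f$. So it gives a morphism of Tambara functors $\Omega_G(X)\to\Omega_{G'}(\varphi^*X)$ on $G$. It does not change fibers, and therefore sends $F^n$ into $F^n$.
\end{rem}

We also use the powers formed without multiplicative transfers. For $n\ge1$, let $\PP^{(n)}(X)$ be the subgroup generated by the elements $u_+(a_1\cdots a_n)$, with $u\colon C\to X$ and $a_i\in\PP(C)$. Put
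\[ R^n=\PP^{(n)}+F^{n+1}\ \subseteq F^n. \]
The $R^n(X)$ are ideals, stable under $f^*$ and $f_+$. We have $R^1=F^1$, and base change gives $R^m(X)R^n(X)\subseteq R^{m+n}(X)$.

\section{The Dress map}

Let $K/k$ be a Galois extension with group $G$, where $\mathrm{char}\,k\ne2$.

\begin{dfn}\label{DefClosed}
We call $K/k$ \emph{closed} if the following holds for $p=2$ and for each prime $p$ dividing the order of $G$. For every $a\in K$, the polynomial $t^p-a$ (or $t^p-t-a$, if $p=\mathrm{char}\,k$) splits over $K$.
\end{dfn}

The separable closure, the quadratic closure and the maximal solvable extension of $k$ are closed. If $K/k$ is closed, so is $K/L$ for every intermediate field $L$. \emph{In Sections 3, 5 and 6, $K/k$ is assumed to be closed.}

By an \emph{algebra} we mean a finite \'etale $k$-algebra $A$ split by $K$. We identify it with the $G$-set $\Hom_k(A,K)$, and write $\Omega(A)$, $F^n(A)$ and so on. The three maps attached to an extension $B/A$ are denoted by $\res_{B/A}$, $\ind_{B/A}$ and $\jnd_{B/A}$. The usual norm of elements is $N_{B/A}$. For $a\in A^\times$, put $A[\sqrt a]=A[t]/(t^2-a)$ and
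\[ \ep(a)=\bigl[A[\sqrt a]\bigr]-2\ \in\PP(A). \]

We use the following results on quadratic forms. For a field $L$, we identify $I(L)$ with the fundamental ideal of the Witt ring.

\begin{fact}\label{FactGW}
Let $L$ be a field of characteristic $\ne2$.
\begin{enumerate}
\item (\cite[\S3]{Bach}) With the Scharlau transfer along the trace as $\ind$ and Rost's multiplicative transfer as $\jnd$, $\GW$ is a Tambara functor on finite \'etale $L$-algebras. We have $\jnd_{M/L}\langle b\rangle=\langle N_{M/L}b\rangle$.
\item (\cite[Satz 3.3]{Ara}) $\ind_{M/L}(I^n(M))\subseteq I^n(L)$ for finite separable $M/L$.
\item (\cite{AP}) A nonzero anisotropic form in $I^n(L)$ has dimension at least $2^n$. In particular $\bigcap_nI^n(L)=0$.
\item (\cite{OVV,Voe}; see also \cite{Morel2}) For $n\ge1$, the maps
\[ I^n(L)/I^{n+1}(L)\longleftarrow K^M_n(L)/2\longrightarrow H^n(L,\Z/2) \]
sending $\{a_1,\ldots,a_n\}$ to $\prod_i(\langle a_i\rangle-1)$ and to $(a_1)\cup\cdots\cup(a_n)$ are isomorphisms.
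\end{enumerate}
\end{fact}

Since $\Omega$ is initial, there is a unique morphism $\D\colon\Omega\to\GW$ of Tambara functors on $G$. It sends an algebra to its trace form \cite[\S2.3]{CG}. The trace form of $L[\sqrt a]$ is $\langle2,2a\rangle$, and $\langle2,2\rangle\cong\langle1,1\rangle$. Thus
\begin{equation}\label{EqDe}
\D(\ep(a))=\langle2\rangle(\langle a\rangle-1).
\end{equation}
In particular $\langle a\rangle-1=\D\bigl((1-\ep(2))\ep(a)\bigr)$, so $\D$ is surjective.

\begin{lem}\label{LemNorm}
If $M/L$ is a separable field extension of degree $d$ and $n\ge1$, then $\jnd_{M/L}(I^n(M))\subseteq I^{dn}(L)$.
\end{lem}
\begin{proof}
Let $L'/L$ have odd degree. On $I^m/I^{m+1}$, the composite $\ind_{L'/L}\res_{L'/L}$ is multiplication by this degree. For $m\ge1$ this group is killed by $2$, and for $m=0$ it is $\Z$. So an element of $\GW(L)$ lies in $I^{dn}$ as soon as its restriction to $L'$ does.

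Take for $L'$ the fixed field of a Sylow $2$-subgroup in a Galois closure of $M/L$. Then $M\otimes_LL'$ is a product of towers of quadratic extensions of $L'$. By base change and functoriality, we are reduced to $d=2$.

In this case \eqref{EqSum} and Fact \ref{FactGW} (2) show that $\jnd\colon I^n(M)\to\GW(L)/I^{2n}(L)$ is additive. Since $\jnd$ is multiplicative, it is enough to show $\jnd(\langle b\rangle-1)\in I^2(L)$. Applying \eqref{EqSum} to $1+(-1)$ gives $\jnd(-1)=\ind(1)-1$. Hence
\[ \jnd(\langle b\rangle-1)=(\langle N_{M/L}b\rangle-1)-(\ind\langle b\rangle-\ind\langle1\rangle). \]
Both brackets have rank $0$ and determinant $N_{M/L}b$. Their difference therefore lies in $I^2(L)$.
\end{proof}

\begin{prop}\label{PropFilt}
We have $\D(F^n(L))=I^n(L)$ for every finite subextension $L$ of $K/k$ and every $n$.
\end{prop}
\begin{proof}
Clearly $\D(\PP)\subseteq I$. Consider $u_+(c\cdot v_\bullet a)$ as in Definition \ref{DefPower}, and decompose $C$ and $D$ into orbits. Lemma \ref{LemNorm} and Fact \ref{FactGW} (2) show that its image lies in $I^n$. Conversely, $I^n(L)$ is additively generated by products of $n$ elements $\langle a\rangle-1$, and each of these elements lies in $\D(\PP(L))$.
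\end{proof}

Our task is to show that the induced surjection $\gr^n\D\colon\gr^n(L)\to I^n(L)/I^{n+1}(L)$ is injective.

\section{Burnside Tambara functor on a pro-$p$-group}

In this section $G$ is an arbitrary pro-$p$-group. Every map between transitive $G$-sets is then a composite of $\Z/p$-torsors. Put
\[ Q=\PP/R^2. \]
It has restrictions and additive transfers, and $\gr^1$ is a quotient of it. As in Remark \ref{RemCoh}, $f_+f^*$ acts on $Q$ by the degree of $f$. For $X\to Y$ of degree $m$, let $\cl(X/Y)\in Q(Y)$ be the class of $[X]-m$. It is additive for disjoint unions in $X$.

\begin{lem}\label{LemRules}
Let $f\colon S\to Y$ be a map of constant degree.
\begin{enumerate}
\item $\PP(Y)$ is additively generated by the elements $u_+([C']-p)$, where $u\colon C\to Y$ has transitive source and $C'\to C$ is a $\Z/p$-torsor. Moreover $p\PP\subseteq\PP^{(2)}$, so that $pQ=0$.
\item If the degree of $X\to S$ is divisible by $p$, then $f_+\cl(X/S)=\cl(X/Y)$.
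\item If the degrees of $X_1\to S$ and $X_2\to S$ are divisible by $p$, then $\cl((X_1\times_SX_2)/Y)=0$.
\item Suppose $f$ is a $\Z/p$-torsor, and $X\to S$ has degree $m$ divisible by $p$. Then the class of $f_\bullet([X]-m)$ in $Q(Y)$ is
\[ \cl(\Pi_fX/Y)-\frac{m^p-m}{p}\,\cl(S/Y). \]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $Y$ is transitive. Then $\PP(Y)$ is generated by the elements $[X]-\deg(X/Y)$ with $X$ transitive. If $X\ne Y$, factor the map as a $\Z/p$-torsor $X\to C$ followed by $u\colon C\to Y$. Then
\[ [X]-\deg(X/Y)=u_+([X]-p)+p\bigl([C]-\deg(C/Y)\bigr), \]
and the first claim follows by induction. For a $\Z/p$-torsor $C'$ we have $[C']^2=p[C']$, so $([C']-p)^2=-p([C']-p)$. This gives the second claim.

(2) Let $m$ be the degree of $X\to S$. The two representatives differ by $m([S]-\deg f)$, which lies in $p\PP(Y)$.

(3) Let $m_i$ be the degrees and put $x_i=[X_i]-m_i\in\PP(S)$. Then
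\[ [X_1\times_SX_2]-m_1m_2=x_1x_2+m_2x_1+m_1x_2\in\PP^{(2)}(S). \]
Now apply (2).

(4) Put $x=[X]-m$. By \eqref{EqSum}, $[\Pi_fX]=f_\bullet(x+m)$ is congruent to $f_\bullet(x)+f_\bullet(m)$ modulo $p\PP(Y)$. The nonconstant maps from $\Z/p$ to an $m$-element set form $(m^p-m)/p$ free orbits. Hence
\[ f_\bullet(m)=m+\frac{m^p-m}{p}[S]=m^p+\frac{m^p-m}{p}([S]-p). \qedhere \]
\end{proof}

\section{Multiplicative transfers of degree two}

In this section $K/k$ is closed and $G$ is a pro-$2$-group. In particular $2Q=0$. We aim to show that $F^n=R^n$ for all $n$.

\begin{lem}\label{LemGr1}
Let $A$ be an algebra.
\begin{enumerate}
\item If $L/A$ is quadratic and $b\in L^\times$, then
\[ \ind_{L/A}\,\ep(b)\equiv\ep(N_{L/A}b)\mod F^2(A). \]
\item The map $\ep\colon A^\times\to\gr^1(A)$ is a surjective homomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $V\to S\overset{f}{\to}Y$ be the $G$-sets of $L[\sqrt b]$, $L$ and $A$. Regard each fiber of $V\to Y$ as the vertices of a square, whose diagonals are the points of $S$. Then $V'=\Pi_fV$ is the set of edges. Let $f'\colon S'\to Y$ be the set of pairs of opposite edges.

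An edge consists of a square root of each of the two conjugates of $b$. Multiplying these two roots identifies $S'$ with the $G$-set of $A[\sqrt{N_{L/A}b}]$. Choosing one edge from each opposite pair is the same as choosing a vertex, so $\Pi_{f'}V'\cong V$.

By Lemma \ref{LemRules} (4), the element $f'_\bullet([V']-2)\in F^2(Y)$ has class $\cl(V/Y)-\cl(S'/Y)$. By Lemma \ref{LemRules} (2), $\cl(V/Y)$ is the class of $\ind_{L/A}\ep(b)$. This proves (1).

(2) Taking $L=A\times A$ in (1) shows that $\ep$ is a homomorphism. By Lemma \ref{LemRules} (1), $\PP(A)$ is generated by transfers of elements $\ep(b)$ along towers of quadratic extensions. Repeated use of (1) gives surjectivity.
\end{proof}

Let $L/A$ be quadratic. By \eqref{EqSum}, $\jnd_{L/A}$ is additive as a map $\PP(L)\to Q(A)$. It sends $F^2(L)$ into $F^4(A)\subseteq R^2(A)$. So it induces a homomorphism
\begin{equation}\label{EqJ}
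j_{L/A}\colon\gr^1(L)\rightarrow Q(A).
\end{equation}
We will show that this homomorphism is zero. We begin with the elements coming from $A$.

\begin{lem}\label{LemTheta}
For $a,b\in A^\times$ we have $j_{A[\sqrt a]/A}(\ep(b))=0$, and
\begin{equation}\label{EqAdd}
\cl(A[\sqrt{ab}]/A)=\cl(A[\sqrt a]/A)+\cl(A[\sqrt b]/A)\quad\text{in }Q(A).
\end{equation}
\end{lem}
\begin{proof}
Put $L=A[\sqrt a]$, with $G$-set $f\colon S\to Y$, and put $\theta_A(a,b)=j_{L/A}(\ep(b))$. For any map $U\to Y$ of degree $2$, the fibers of $\Pi_f(S\times_YU)$ consist of the maps from a fiber of $S$ to the corresponding fiber of $U$. Such a map is constant or bijective. Thus
\begin{equation}\label{EqUU}
\Pi_f(S\times_YU)=U\amalg U',
\end{equation}
where $U'$ is the set of bijections. If $U$ corresponds to $A[\sqrt b]$, then $U'$ corresponds to $A[\sqrt{ab}]$. Lemma \ref{LemRules} (4) now gives
\begin{equation}\label{EqTheta}
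\theta_A(a,b)=\cl(A[\sqrt a]/A)+\cl(A[\sqrt b]/A)+\cl(A[\sqrt{ab}]/A).
\end{equation}
So $\theta_A$ is symmetric, and both assertions say that $\theta_A=0$.

We claim that for any quadratic $B/A$ and any $c\in B^\times$,
\begin{equation}\label{EqProj}
\theta_A(a,N_{B/A}c)=\ind_{B/A}\,\theta_B(a,c).
\end{equation}
By Lemma \ref{LemGr1} (1) for $L\otimes_AB$ over $L$, the left side is the class of
\[ \jnd_{L/A}\,\ind_{L\otimes B/L}\,\res_{L\otimes B/B}\,\ep(c). \]
Let $g\colon U\to Y$ be the $G$-set of $B$, and expand this by \eqref{EqDist} and \eqref{EqUU}. The summand $U$ contributes the right side of \eqref{EqProj}. On the summand $g'\colon U'\to Y$, evaluation gives an isomorphism $S\times_YU'\cong U\times_YU'$ over $U'$. By base change, this summand contributes $g'_+g'^*g_\bullet\ep(c)$. This vanishes in $Q(A)$, since $g'$ has degree $2$. Thus \eqref{EqProj} holds.

Now let $C=A[\alpha]\otimes_AA[\beta]$, where $\alpha^2=-a$ and $\beta^2=-b$. The norms of $\alpha$ and $\beta$ in the respective quadratic extensions are $a$ and $b$. Using \eqref{EqProj} twice, together with the symmetry, we get $\theta_A(a,b)=\ind_{C/A}\theta_C(\alpha,\beta)$. By \eqref{EqTheta} and Lemma \ref{LemRules} (2), this is
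\[ \cl(C[\sqrt\alpha]/A)+\cl(C[\sqrt\beta]/A)+\cl(C[\sqrt{\alpha\beta}]/A). \]
Put $\gamma=\alpha\beta$, so that $\gamma^2=ab$ and $C=A[\gamma]\otimes_AA[\alpha]$. The three algebras above are
\[ A[\alpha][\sqrt\alpha]\otimes_AA[\beta],\qquad A[\beta][\sqrt\beta]\otimes_AA[\alpha],\qquad A[\gamma][\sqrt\gamma]\otimes_AA[\alpha]. \]
Each has class zero by Lemma \ref{LemRules} (3).
\end{proof}

\begin{lem}\label{LemKey}
The homomorphism \eqref{EqJ} is zero for every quadratic $L/A$.
\end{lem}
\begin{proof}
We may assume that $A$ is a field, and then that $A=k$. If $L=k\times k$, then $\jnd_{L/k}$ is the product and there is nothing to prove. So let $L\subseteq K$ be a field. By Lemma \ref{LemGr1} (2), we must show that the homomorphism $b\mapsto j_{L/k}(\ep(b))$ vanishes on $L^\times$. It vanishes on $k^\times$ by Lemma \ref{LemTheta}.

The group $L^\times$ is generated by $k^\times$ and the elements $2-x$, where $x\ne0$ has trace zero. Indeed, an element of $L\setminus k$ with nonzero trace is a scalar multiple of some $2-x$. A nonzero element $x$ of trace zero equals $(x^2+x)/(1+x)$, a quotient of two elements with nonzero trace.

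Fix such an $x$. Then $x^2\in k^\times$ and $x^2\ne4$. Consider the tower
\[ L\subseteq E=L[y]\subseteq E'=E[w],\qquad y^2=2+x,\quad w^2=2+y. \]
We have $N_{E/L}(2+y)=2-x$. In particular $2+y$ is a unit. By Lemma \ref{LemGr1} (1) and Lemma \ref{LemRules} (2), $\ep(2-x)\equiv[E']-4$ modulo $F^2(L)$. Lemma \ref{LemRules} (4), with $m=4$, gives
\[ j_{L/k}(\ep(2-x))=\cl(Z/k), \]
where $Z$ is the $G$-set of sections of $E'$ over $L$. It has $16$ elements. They are the unordered pairs $\{w_1,w_2\}\subseteq K$ such that $y_i=w_i^2-2$ satisfy $y_1^2=2+x$ and $y_2^2=2-x$.

On $Z$ consider the equivariant functions
\[ \nu=y_1y_2,\qquad s=y_1+y_2,\qquad e=w_1w_2,\qquad \omega=w_1+w_2. \]
They satisfy
\[ \nu^2=4-x^2,\qquad s^2=4+2\nu,\qquad e^2=4+2s+\nu,\qquad\omega^2=s+4+2e. \]
It follows that $(s+2)^2=2e^2$. Since $e\ne0$, we may put $r=(s+2)/e$ and $\mu=s/r$. Then $r^2=2$, $s=r\mu$ and $2e=r(s+2)$. We obtain
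\begin{equation}\label{EqZ}
r^2=2,\qquad\nu^2=4-x^2,\qquad\mu^2=2+\nu,\qquad\omega^2=(2+r)(2+\mu).
\end{equation}

Let $B=k[r]$ and $M=k[\nu][\mu]$ be defined by the first three equations in \eqref{EqZ}. We have
\[ (2+r)(2-r)=2,\qquad(2+\nu)(2-\nu)=x^2,\qquad(2+\mu)(2-\mu)=2-\nu. \]
So $B$ and $M$ are \'etale of degrees $2$ and $4$, and $2+r$ and $2+\mu$ are units. Hence \eqref{EqZ} has $16$ solutions in $K$. The map from $Z$ to these solutions is injective: $r$ and $\mu$ determine $e$, while $e$ and $\omega$ determine $\{w_1,w_2\}$. Therefore $Z$ is the $G$-set of the algebra
\[ (B\otimes_kM)\bigl[\sqrt{(2+r)(2+\mu)}\,\bigr]. \]
Apply \eqref{EqAdd} over $B\otimes_kM$, and transfer to $k$ by Lemma \ref{LemRules} (2). We find
\[ \cl(Z/k)=\cl\bigl(B[\sqrt{2+r}]\otimes_kM\,/\,k\bigr)+\cl\bigl(B\otimes_kM[\sqrt{2+\mu}]\,/\,k\bigr). \]
Both terms vanish by Lemma \ref{LemRules} (3).
\end{proof}

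\begin{prop}\label{PropGen}
For every $n\ge1$, we have $F^n=\PP^{(n)}+F^{n+1}$.
\end{prop}
\begin{proof}
We show $F^n=R^n$ by induction on $n$, on all $G$-sets at once. The case $n=1$ is trivial. Let $n\ge2$. By Definition \ref{DefPower}, it suffices to show $v_\bullet(a)\in R^n(C)$ when $C$ is transitive, $v\colon D\to C$ has degree exactly $n$, and $a\in\PP(D)$.

If $D$ is not transitive, then $v_\bullet(a)\in F^m(C)F^{n-m}(C)$ for some $0<m<n$. By induction this is contained in $R^n(C)$.

If $D$ is transitive, then $n=2m$ and $v$ factors through a map $f\colon S\to C$ of degree $2$. So it suffices to show $f_\bullet(F^m(S))\subseteq R^n(C)$. By induction $F^m=R^m$. Hence \eqref{EqSum} shows that $f_\bullet\colon R^m(S)\to\Omega(C)/R^n(C)$ is additive. It kills $F^{m+1}(S)$, by Proposition \ref{PropPower}. For the remaining generators of $R^m(S)$, the distributive law gives
\[ f_\bullet u_+(a_1\cdots a_m)=q_+\Bigl(\prod_{i=1}^m\rho_\bullet\lambda^*(a_i)\Bigr). \]
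Here $\rho$ has degree $2$, so each factor lies in $R^2$ by Lemma \ref{LemKey}. The whole element lies in $R^{2m}(C)$.
\end{proof}

\section{Structure of the filtration}

Let $K/k$ be closed. We treat the pro-$p$-groups first, separating odd $p$ from $p=2$.

\subsection{The case of odd $p$}

\begin{prop}\label{PropOdd}
If $G$ is a pro-$p$-group with $p$ odd, then $F^n=F^1$ for all $n\ge1$.
\end{prop}
\begin{proof}
It is enough to show $F^1=F^2$ on all $G$-sets. Indeed, Definition \ref{DefPower} and Proposition \ref{PropPower} then give $F^n\subseteq F^{2n}$. By Lemma \ref{LemRules} (1), after replacing $k$ by a finite extension, it suffices to show $\cl(L/k)=0$ for a cyclic extension $L\subseteq K$ of degree $p$. Let $f\colon S\to\mathrm{pt}$ be its $G$-set.

Let $W$ be the group of order $p^3$ consisting of the permutations
\[ i\mapsto hi+c\qquad(h\equiv1\bmod p) \]
of $\Z/p^2$. We claim that $G$ acts on $X=\Z/p^2$ through $W$, in such a way that the quotient $\Z/p$ is isomorphic to $S$.

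Suppose $p\ne\mathrm{char}\,k$. The $p$-th roots of unity lie in $K$. They then lie in $k$, since $G$ is a pro-$p$-group. So $L=k(\sqrt[p]{a})$ for some $a$, and we take for $X$ the set of $p^2$-th roots of $a$. If $p=\mathrm{char}\,k$, then $L$ is contained in a cyclic extension of degree $p^2$ of $k$ \cite{Witt}. That extension lies in $K$, and we take its $G$-set. This proves the claim.

The group $W$ acts freely on the set $\Pi_fX$ of sections of $\Z/p^2\to\Z/p$. To see this, let $W_0\cong(\Z/p)^2$ be the subgroup where $c\equiv0\bmod p$. Its elements preserve each fiber and act on it by a translation. So a nontrivial element of $W_0$ fixes no section. For an element outside $W_0$, the $p$-th power is $i\mapsto i+pc$, because $p$ is odd. This is a nontrivial element of $W_0$.

Since $S$ is transitive, the image $W'$ of $G$ in $W$ is either cyclic of order $p^2$ or all of $W$. In the first case, $\Pi_fX$ is the product of the regular orbit $W'$ with a trivial $G$-set of cardinality $p^{p-2}$. In the second case, write $W_0=C_1\times C_2$ with $|C_i|=p$. Then $\Pi_fX$ is a union of copies of
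\[ W\cong W/C_1\times_{W/W_0}W/C_2. \]
In both cases $\cl(\Pi_fX/\mathrm{pt})=0$, by Lemma \ref{LemRules} (3).

Finally $f_\bullet([X]-p)\in F^p\subseteq R^2$. Lemma \ref{LemRules} (4) gives $(p^{p-1}-1)\,\cl(L/k)=0$. As $pQ=0$, we conclude that $\cl(L/k)=0$.
\end{proof}

\subsection{The case $p=2$}

\begin{prop}\label{PropTwo}
If $G$ is a pro-$2$-group, then $\gr^n\D\colon\gr^n(k)\to I^n(k)/I^{n+1}(k)$ is bijective for all $n\ge1$.
\end{prop}
\begin{proof}
Let $L$ be a finite subextension of $K/k$. By Lemma \ref{LemGr1}, $\ep\colon L^\times/2\to\gr^1(L)$ is a surjective homomorphism. We check the Steinberg relation by a standard argument of Tate \cite{Tate}. For $a\ne0,1$, put $B=L[\sqrt a]$. Then $1-a=N_{B/L}(1-\sqrt a)$ and $\res_{B/L}\ep(a)=0$. So in $\gr^2(L)$ we have
\[ \ep(a)\ep(1-a)=\ind_{B/L}\bigl(\res_{B/L}\ep(a)\cdot\ep(1-\sqrt a)\bigr)=0. \]
Thus there are homomorphisms
\[ \kappa_L\colon K^M_n(L)/2\rightarrow\gr^n(L),\qquad\{a_1,\ldots,a_n\}\mapsto\ep(a_1)\cdots\ep(a_n). \]

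We show that $\kappa_k$ is surjective. By Proposition \ref{PropGen}, $\gr^n(k)$ is generated by the subgroups $\ind_{L/k}(\mathrm{Im}\,\kappa_L)$. Each $L/k$ is a tower of quadratic extensions. So it suffices to show $\ind_{M/L}(\mathrm{Im}\,\kappa_M)\subseteq\mathrm{Im}\,\kappa_L$ for a quadratic field extension $M/L$.

By a lemma of Bass and Tate \cite{BT}, $K^M_n(M)$ is generated by symbols $\{b,a_2,\ldots,a_n\}$ with all $a_i\in L^\times$. We recall the reason. For $b,c\in M\setminus L$, there are $\alpha,\beta\in L^\times$ with $\alpha b+\beta c\in\{0,1\}$. Then $\{\alpha b,\beta c\}=0$, so $\{b,c\}$ is a combination of symbols with an entry in $L$. Now Lemma \ref{LemGr1} (1) and the projection formula give
\[ \ind_{M/L}\,\kappa_M\{b,a_2,\ldots,a_n\}=\kappa_L\{N_{M/L}b,a_2,\ldots,a_n\}. \]
Hence $\kappa_k$ is surjective.

By \eqref{EqDe}, the composite $\gr^n\D\circ\kappa_k$ is the first isomorphism in Fact \ref{FactGW} (4). Therefore both $\kappa_k$ and $\gr^n\D$ are bijective.
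\end{proof}

\subsection{Total picture}

The following includes Theorem \ref{ThmIntro}.

\begin{thm}\label{ThmMain}
Let $K/k$ be a closed Galois extension with group $G$, where $\mathrm{char}\,k\ne2$. Let $L$ be a finite subextension.
\begin{itemize}
\item[{\rm (i)}] $\D$ induces an isomorphism $\Omega(L)/F^n(L)\cong\GW(L)/I^n(L)$ for every $n\ge0$.
\item[{\rm (ii)}] $\Ker\,\D=\bigcap_nF^n$, and $\D$ induces an isomorphism of Tambara functors $\Omega/\bigcap_nF^n\cong\GW$.
\item[{\rm (iii)}] For $n\ge1$ there is an isomorphism $\gr^n(L)\cong H^n(L,\Z/2)$ which sends $\ep(a_1)\cdots\ep(a_n)$ to $(a_1)\cup\cdots\cup(a_n)$.
\end{itemize}
\end{thm}
\begin{proof}
We may assume $L=k$. We first show that $\gr^n\D$ is injective. For $n=0$ it is the identity of $\Z$. Let $n\ge1$, and let $z\in F^n(k)$ satisfy $\D(z)\in I^{n+1}(k)$.

Fix a prime $p$. Let $G_p\le G$ be a Sylow pro-$p$-subgroup, with fixed field $k_p$. The extension $K/k_p$ is closed. Apply Proposition \ref{PropOdd} or Proposition \ref{PropTwo} to it. We find that the restriction of $z$ to $k_p$ lies in $F^{n+1}(k_p)$, formed for the group $G_p$.

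This membership is witnessed by finitely many \'etale $k_p$-algebras, together with finitely many homomorphisms and isomorphisms among them. All of these descend to a finite subextension $k'$ of $k_p/k$, and descent does not change the sizes of fibers. So $\res_{k'/k}(z)\in F^{n+1}(k')$ for a suitable $k'$. By Remark \ref{RemCoh}, the class of $z$ in $\gr^n(k)$ is killed by $[k':k]$, which is prime to $p$. Since $p$ was arbitrary, this class is zero.

With Proposition \ref{PropFilt}, it follows that all $\gr^n\D$ are bijective. By induction $\D^{-1}(I^n)=F^n$. Since $\D$ is surjective, this proves (i). Then (ii) follows from Fact \ref{FactGW} (3), and (iii) follows from Fact \ref{FactGW} (4) and \eqref{EqDe}.
\end{proof}

In the remaining statements of this section, $K$ is the separable closure of $k$, and $G_k=G$.

\begin{cor}\label{CorTrace}
Let $k$ be a field of characteristic $\ne2$.
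\begin{enumerate}
\item For any Galois extension $k'/k$, a virtual $\Gal(k'/k)$-set has zero trace form if and only if its inflation to $G_k$ lies in $F^n(k)$ for all $n$.
\item Let $E,E'$ be \'etale $k$-algebras of degree $d$, and let $2^n>2d$. Their trace forms are isometric if and only if $[E]-[E']\in F^n(k)$.
\item If $n\ge1$ and $H^n(k,\Z/2)=0$, then $\GW(k)\cong\Omega(k)/F^n(k)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) is Theorem \ref{ThmMain} (ii). For (2), let $\phi,\phi'$ be the trace forms. If $[E]-[E']\in F^n(k)$, then $\phi\perp-\phi'$ lies in $I^n(k)$ and has dimension less than $2^n$. So it is hyperbolic by Fact \ref{FactGW} (3). The converse is part (i) of the theorem. In (3), Fact \ref{FactGW} (4) gives $I^m(k)=I^{m+1}(k)$ for all $m\ge n$. Hence $I^n(k)=0$.
\end{proof}

\begin{cor}\label{CorFunct}
Let $k$ and $k'$ be fields of characteristics $\ne2$, and let $\varphi\colon G_{k'}\to G_k$ be any continuous homomorphism. For an \'etale $k$-algebra $E$, let $\varphi^*E$ be the \'etale $k'$-algebra obtained by pulling back its Galois set.

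There is a unique ring homomorphism $\GW(k)\to\GW(k')$ which sends the trace form of each $E$ to that of $\varphi^*E$. It extends to maps $\GW(E)\to\GW(\varphi^*E)$ commuting with restrictions, Scharlau transfers and Rost's multiplicative transfers. These maps are isomorphisms if $\varphi$ is.
\end{cor}
\begin{proof}
Combine Remark \ref{RemFunct} with Theorem \ref{ThmMain} (ii).
\end{proof}

\begin{rem}
Corollary \ref{CorFunct} is not formal, because trace forms involve the square class of $2$, which is not given as part of the group. For example, put
\[ \Theta=\ep(a)\ep(b)+\ep(a)+\ep(b)-\ep(ab). \]
By \eqref{EqDe}, $\D(\Theta)=-(\langle2\rangle-1)(\langle a\rangle-1)(\langle b\rangle-1)$. So $\Theta\in F^3(k)$, with class $(2)\cup(a)\cup(b)$. The element $\Theta$ is defined by the two characters $(a)$ and $(b)$ alone. By Theorem \ref{ThmMain} (iii), every $\varphi$ as above therefore satisfies
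\[ \varphi^*\bigl((2)\cup(a)\cup(b)\bigr)=(2)\cup\varphi^*(a)\cup\varphi^*(b)\quad\text{in }H^3(k',\Z/2). \]
\end{rem}

\section{Appendix: Comparison with the ordinary powers}

Write $A(G)=\Omega(G/G)$ and $J_G=\PP(G/G)$. For a closed subgroup $H$, let $\chi_H\colon A(G)\to\Z$ be the ring homomorphism counting $H$-fixed points. The following shows that our completion is the one in the Segal conjecture when $G$ is finite.

\begin{prop}\label{PropFinite}
If $G$ is finite, the filtrations $F^n(G/G)$ and $J_G^{\,n}$ define the same topology on $A(G)$.
\end{prop}
\begin{proof}
We have $J_G^{\,n}\subseteq F^n(G/G)$. Conversely, in Definition \ref{DefPower} the part of $D$ over an orbit $G/H$ of $C$ has at least $n/|G|$ orbits. Hence $F^n(G/G)\subseteq\sum_{H\le G}\ind^G_H(J_H^{\,m})$ whenever $m\le n/|G|$. By the projection formula, it remains to show that some power of $J_H$ lies in $\res^G_H(J_G)A(H)$.

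We use Dress's description of the prime ideals of the Burnside ring \cite{Dress2}. Each prime of $A(H)$ is the kernel of some $\chi_U$ modulo $p$, where $U\le H$ and $p$ is a prime or $0$. If this prime contains $\res^G_H(J_G)$, then $\chi_U\equiv\chi_e\bmod p$ on $A(G)$. This forces $U$ to be a $p$-group, and to be trivial if $p=0$. The prime then contains $J_H$. Since $A(H)$ is Noetherian, the claim follows.
\end{proof}

\begin{rem}\label{RemOrdinary}
For infinite $G$ the multiplicative transfers cannot be omitted. Let $G$ be a pro-$2$-group. Every $\chi_H$ is even on the augmentation ideal of every open subgroup containing $H$. So $\chi_H$ is divisible by $2^n$ on $\PP^{(n)}(G/G)$. The maps $\chi_H$ are jointly injective, and hence $\bigcap_n\PP^{(n)}(G/G)=0$.

On the other hand, let $K$ be the quadratic closure of a finite field $k$ of odd order, so that $G=\Z_2$. Then $A(G)$ is free of infinite rank, while Theorem \ref{ThmMain} gives
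\[ A(G)/F^n(G/G)\cong\GW(k)\cong\Z\oplus\Z/2\qquad(n\ge2). \]
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ara} J.~K.~Arason, \emph{Cohomologische Invarianten quadratischer Formen}, J. Algebra \textbf{36} (1975), 448--491.

\bibitem{AP} J.~K.~Arason and A.~Pfister, \emph{Beweis des Krullschen Durchschnittsatzes f\"ur den Wittring}, Invent. Math. \textbf{12} (1971), 173--176.

\bibitem{Bach} T.~Bachmann, \emph{Some remarks on units in Grothendieck--Witt rings}, J. Algebra \textbf{499} (2018); arXiv:1612.04728.

\bibitem{BBX} T.~Bachmann, R.~Burklund and Z.~Xu, \emph{Motivic stable stems and Galois approximations of cellular motivic categories}, arXiv:2503.12060.

\bibitem{BT} H.~Bass and J.~Tate, \emph{The Milnor ring of a global field}, in: Algebraic $K$-theory II, Lecture Notes in Math. \textbf{342}, Springer, 1973.

\bibitem{BS} T.~Brazelton and B.~Spitz, \emph{Operations on $G$-sets and the Dress map}, arXiv:2610.23758.

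\bibitem{Six} M.~Calle, D.~Chan, D.~Mehrle, J.~D.~Quigley, B.~Spitz and D.~Van Niel, \emph{The spectrum of the Burnside Tambara functor}, arXiv:2506.10727.

\bibitem{CG} M.~Calle and S.~Ginnett, \emph{The Tambara structure of the trace ideal for cyclic extensions}, with an appendix by H.~Chen and X.~Chen, J. Algebra \textbf{560} (2020); arXiv:1910.03029.

\bibitem{CGSpec} M.~Calle and S.~Ginnett, \emph{The spectrum of the Burnside Tambara functor of a cyclic group}, arXiv:2011.04729.

\bibitem{Car} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984), 189--224.

\bibitem{Car2} G.~Carlsson, \emph{Derived completions in stable homotopy theory}, J. Pure Appl. Algebra \textbf{212} (2008), 550--577.

\bibitem{Dress2} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

\bibitem{Dress} A.~Dress, \emph{Notes on the theory of representations of finite groups, Part I}, Universit\"at Bielefeld, 1971.

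\bibitem{Epk} M.~Epkenhans, \emph{An analogue of Pfister's local-global principle in the Burnside ring}, J. Th\'eor. Nombres Bordeaux \textbf{11} (1999), 31--44.

\bibitem{GM} P.~Guillot and J.~Min\'a\v{c}, \emph{Milnor $K$-theory and the graded representation ring}, arXiv:1109.0046.

\bibitem{HO} J.~Heller and K.~Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8047--8077.

\bibitem{HHR} M.~A.~Hill, M.~J.~Hopkins and D.~C.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016), 1--262.

\bibitem{Lev} M.~Levine, \emph{The slice filtration and Grothendieck--Witt groups}, arXiv:1012.5630.

\bibitem{MS} J.~Min\'a\v{c} and M.~Spira, \emph{Witt rings and Galois groups}, Ann. of Math. \textbf{144} (1996), 35--60.

\bibitem{Morel} F.~Morel, \emph{On the motivic $\pi_0$ of the sphere spectrum}, in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004, 219--260.

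\bibitem{Morel2} F.~Morel, \emph{Milnor's conjecture on quadratic forms and mod $2$ motivic complexes}, Rend. Sem. Mat. Univ. Padova \textbf{114} (2005), 63--101.

\bibitem{NProf} H.~Nakaoka, \emph{Tambara functors on profinite groups and generalized Burnside functors}, Comm. Algebra \textbf{37} (2009).

\bibitem{NIdeal} H.~Nakaoka, \emph{Ideals of Tambara functors}, Adv. Math. \textbf{230} (2012); arXiv:1101.5982.

\bibitem{NSpec} H.~Nakaoka, \emph{Spectrum of the Burnside Tambara functor on a cyclic $p$-group}, arXiv:1301.1453.

\bibitem{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem{Roj} R.~G.~Rojas-Echenique, \emph{Injectivity and surjectivity of the Dress map}, arXiv:1602.01010.

\bibitem{Tam} D.~Tambara, \emph{On multiplicative transfer}, Comm. Algebra \textbf{21} (1993), 1393--1420.

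\bibitem{Tate} J.~Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.

\bibitem{Voe} V.~Voevodsky, \emph{Motivic cohomology with $\mathbf{Z}/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\bibitem{Witt} E.~Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. \textbf{174} (1936), 237--245.

\end{thebibliography}

\end{document}
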